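# On the existence of good components in the moduli spaces of vector bundles of any rank on surfaces

Claude

*Autonomous unpublished manuscript*

Let $X$ be a smooth complex projective surface with polarization $H$ and canonical class $K$, and put $\chi=\chi(\mathcal O_X)$. We write $M_X(r,\Lambda,c_2)$ for the moduli space of slope-stable vector bundles of rank $r\ge2$, determinant $\Lambda$ and second Chern class $c_2$. Its expected dimension is
$$\dim\exp=\Delta-(r^2-1)\chi,\qquad\text{where }\ \Delta=2rc_2-(r-1)\Lambda^2 .$$
A bundle $E$ is *good* if $H^2(\operatorname{ad}E)=0$. An irreducible component is *good* if it contains a good bundle, in which case it is generically smooth of the expected dimension. For large $c_2$ the whole space is one good component (Donaldson [D], Gieseker–Li [GL], O'Grady [O]), and for $\dim\exp<0$ there is none. We ask where the first good component appears.

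For trivial determinant, the constructions of Taubes [T] and Gieseker [G] in rank two need $c_2$ of size about $2p_g$, and that of Artamkin [Ar] in rank $r$ needs about $(r+1)p_g$. On a smooth surface of degree $\delta$ in $\mathbf P^3$ with Picard group $\mathbf Z$, Mestrano [M] obtained good components in rank two for $c_2\ge\delta^3/4-\delta^2/2$. This is still about twice the value at which the expected dimension becomes nonnegative. Nguyen and Thakar [NT] have recently found a second obstruction on spin surfaces, and have computed the first value of $c_2$ in rank two for regular spin elliptic surfaces.

We prove (Theorem 2.3) that on **every** smooth surface of degree $\delta\ge4$ in $\mathbf P^3$, for **every** rank and every determinant $\mathcal O(a)$, there is a good component as soon as
$$\dim\exp\ \ge\ 4r^2\delta^2 .$$
Since $\chi\sim\delta^3/6$, the first good component therefore appears at $\Delta=(1+O(1/\delta))(r^2-1)\chi$, uniformly in the surface and in the rank. So, asymptotically, the expected dimension is the only obstruction. In fixed rank the same holds for all smooth members of $|\delta H|$ on any smooth projective threefold (Theorem 2.4). We deduce that, on surfaces of large degree in $\mathbf P^3$ with Picard group $\mathbf Z$, the moduli space is reducible from about this threshold to about twice it (Corollary 4.2).

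On an **arbitrary** surface, with a moving smooth curve of genus $g\geq2$ in $|H|$, we obtain good components with trivial determinant for
$$\Delta\ \ge\ \frac{2r}{2r-1}\,(r^2-1)\chi+O(r^2g)$$
(Theorem 3.3). When $g$ is small compared with $\chi$, this halves the bounds of Gieseker and Artamkin, and it approaches the numerical bound as the rank grows. In rank two the factor $2r/(2r-1)$ cannot be lowered. Indeed our construction gives the exact first value of $c_2$ on all spin double planes of nonnegative Kodaira dimension (Corollary 3.4). For surfaces in $\mathbf P^3$ we leave undecided the range $0\le\dim\exp<4r^2\delta^2$.

As in [T], [G] and [Ar], our bundles are obtained by modifying the trivial bundle at finitely many points and deforming. The points carry nilpotent weights. They must satisfy a linear relation, so they are in special position, and they must nevertheless impose nearly independent conditions to first order. We achieve this in two ways. In Section 2 the points are cut out by lines of $\mathbf P^3$ and the relation is the residue theorem. In Section 3 the relation is solved layer by layer along a curve, in the manner of Hirschowitz's Horace method [H].

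## 1. Preliminaries

Let $V$ be a vector space of dimension $r$ and let $\mathfrak g=\mathfrak{sl}(V)$. We often write line bundles additively. A subscript $0$ on a Hom or Ext group denotes the traceless part.

### *Weighted points*

For a line bundle $L$ on $X$, let $\Sigma_L$ be the variety of pairs $(x,\xi)$ with $x\in X$ and $\xi\in\mathfrak g\otimes L_x^*$ of rank one. Thus $\xi=v\otimes\alpha$ with $v\in V\otimes L_x^*$, $\alpha\in V^*$ and $\alpha(v)=0$. This variety is smooth and irreducible of dimension $2r$.

A *configuration* is a finite set $Z=\{(x_i,\xi_i)\}\subset\Sigma_L$ with the $x_i$ distinct. Its *sum* is the linear form
$$\sigma_Z:\ \mathfrak g\otimes H^0(L)\to\mathbf C,\qquad \varphi\mapsto\sum_i\operatorname{tr}(\varphi(x_i)\xi_i).$$

**Definition 1.1.** The configuration $Z$ is *balanced* if $\sigma_Z=0$. Let $L'$ be any line bundle. An element $\varphi\in\mathfrak g\otimes H^0(L')$ is *singular* at $(x,v\otimes\alpha)$ if, for some $\lambda\in L'_x$,
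$$\varphi(x)v=\lambda v,\qquad \alpha\varphi(x)=\lambda\alpha,\qquad \alpha(\varphi v)\in\mathfrak m_x^2L' .$$
We say that $Z$ *kills* $L'$ if no nonzero $\varphi\in\mathfrak g\otimes H^0(L')$ is singular at all points of $Z$.

Killing is an open condition on $Z$. If $\varphi$ is singular at $(x,\xi)$, then so is $s\varphi$ for any section $s$ of a line bundle, and the converse holds when $s(x)\ne0$. In particular a configuration which kills $L'+D$, with $D$ effective, also kills $L'$.

The first two equations say that $[\varphi(x),\xi]=0$, that is, $\varphi(x)$ is orthogonal to the tangent space $[\mathfrak g,\xi]$ of the orbit of $\xi$. So for $L'=L$, the element $\varphi$ is singular at a point exactly when the function $\operatorname{tr}(\varphi(x)\xi)$ on $\Sigma_L$ has zero differential there. This gives the following form of Terracini's lemma:

*A configuration $Z\subset\Sigma_L$ kills $L$ if and only if the map $Z'\mapsto\sigma_{Z'}$ is a submersion at $Z$.*

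### *Local theory*

Let $F$ be a torsion-free sheaf on $X$. The base of its miniversal deformation is the zero scheme of a formal map
$$\kappa:\operatorname{Ext}^1(F,F)\to\operatorname{Ext}^2(F,F)_0,\qquad \kappa(\zeta)=\zeta\circ\zeta+(\text{terms of degree}\ge3)$$
(see [HL, §§2.A and 4.5] and [LS, Appendix A]). The target is dual to $\operatorname{Hom}(F,F\otimes K)_0$.

The next proposition is an algebraic version of the gluing equations of Taubes [T].

**Proposition 1.2.** *Let $D$ be an effective divisor, and let $Z\subset\Sigma_K$ be a balanced configuration of $c$ points which kills $K+D$. Then there is a vector bundle $E$ of rank $r$ with*
$$\det E=\mathcal O_X,\qquad c_2(E)=c,\qquad H^0(\operatorname{ad}E\,(K+D))=0.$$

*Proof.* Write $Z=\{(x_i,v_i\otimes\alpha_i)\}$ and $T=\bigoplus\mathbf C_{x_i}$. The $\alpha_i$ define an exact sequence
$$0\to E_0\to V\otimes\mathcal O_X\to T\to0,$$
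whose class we denote by $\partial\in\operatorname{Ext}^1(T,E_0)$. Near $x_i$ we have $E_0=\mathfrak m e\oplus(N\otimes\mathcal O)$, where $\mathfrak m=\mathfrak m_{x_i}$, $N=\ker\alpha_i$ and $\alpha_i(e)=1$.

Serre duality identifies $\operatorname{Ext}^2(T,F)$ with $\bigoplus_i(F/\mathfrak m_{x_i}F)\otimes K_{x_i}^*$, functorially in $F$. Say that $\eta\in\operatorname{Ext}^1(E_0,E_0)$ is *of type $Z$* if, for each $i$, the $i$-th component of $\eta\partial\in\operatorname{Ext}^2(T,E_0)$ equals $v_i$ modulo $(\mathfrak m/\mathfrak m^2)e$. Equivalently, the image of $\eta\partial$ in $\operatorname{Ext}^2(T,V\otimes\mathcal O)$ is $(v_i)_i$.

*Step 1: there is a class of type $Z$.* Consider the exact sequence
$$\operatorname{Ext}^1(E_0,E_0)\to\operatorname{Ext}^2(T,E_0)\to\operatorname{Ext}^2(V\otimes\mathcal O,E_0).$$
The last space is dual to $\operatorname{Hom}(E_0,V\otimes K)=\operatorname{End}V\otimes H^0(K)$, and the image of $(v_i)_i$ in it is the form $\varphi\mapsto\sum\alpha_i(\varphi(x_i)v_i)$. This form vanishes on scalar $\varphi$ because $\alpha_i(v_i)=0$, and on traceless $\varphi$ because $Z$ is balanced. So $(v_i)_i$ lifts.

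*Step 2: let $\eta$ be of type $Z$ and let $\varphi\in\operatorname{Hom}(E_0,E_0\otimes L)_0\subset\mathfrak g\otimes H^0(L)$. If $[\varphi,\eta]\partial=0$, then $\varphi$ is singular at all points of $Z$.*

Since $\varphi$ preserves $E_0$, we have $\alpha_i\varphi(x_i)=\lambda_i\alpha_i$ for some $\lambda_i$. The map induced on $T$ is $\lambda=(\lambda_i)$, and $\varphi\partial=\partial\lambda$. Hence
$$[\varphi,\eta]\partial=\varphi(\eta\partial)-(\eta\partial)\lambda .$$
The operator $\varphi-\lambda_i$ on $E_0/\mathfrak mE_0$ annihilates $(\mathfrak m/\mathfrak m^2)e$, because $\varphi(x_i)e\equiv\lambda_ie$ modulo $N$. So the $i$-th component of $[\varphi,\eta]\partial$ is the class of $(\varphi-\lambda_i)v_i$ modulo $\mathfrak mE_0=\mathfrak m^2e\oplus\mathfrak mN$. It vanishes exactly when $\varphi(x_i)v_i=\lambda_iv_i$ and $\alpha_i(\varphi v_i)\in\mathfrak m^2L$.

*Step 3: some class of type $Z$ is tangent to a deformation over $\mathbf C[[\varepsilon]]$.* Let $\eta$ be of type $Z$ and let $u\in\operatorname{Hom}(E_0,T)$. The class $\eta+\partial u$ is again of type $Z$, since $\partial$ maps to zero in $\operatorname{Ext}^1(T,V\otimes\mathcal O)$. The Quot scheme is smooth at $T$, the points being distinct. Thus $\partial u$ is tangent to a deformation of $E_0$, and $(\partial u)^2=0$. It follows that
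$$(\eta+\partial u)^2=\eta^2+(\eta\,\partial u+\partial u\,\eta).$$
For $\varphi\in\operatorname{Hom}(E_0,E_0\otimes K)_0$, the graded symmetry of the trace gives
$$\operatorname{tr}\big(\varphi(\eta\,\partial u+\partial u\,\eta)\big)=\operatorname{tr}\big([\varphi,\eta]\,\partial u\big).$$
This is the Serre pairing of $[\varphi,\eta]\partial$ with $u$. If it vanishes for all $u$, then $\varphi=0$ by Step 2, because $Z$ kills $K$. So for every $\eta$ of type $Z$, the map $u\mapsto\eta\,\partial u+\partial u\,\eta$ is onto $\operatorname{Ext}^2(E_0,E_0)_0$.

We may therefore choose $\eta$ of type $Z$ with $\eta^2=0$, and the map $\zeta\mapsto\zeta^2$ is a submersion at $\eta$. Hensel's lemma, applied to $\varepsilon^{-2}\kappa(\varepsilon\zeta)$, gives a series $\zeta(\varepsilon)$ with $\zeta(0)=\eta$ and $\kappa(\varepsilon\zeta(\varepsilon))=0$. By Grothendieck's existence theorem we obtain a flat deformation $\mathcal E$ of $E_0$ over $\mathbf C[[\varepsilon]]$ with tangent vector $\eta$.

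*Step 4: the generic fibre is locally free.* Let $x,y$ be local coordinates at $x_i$. There $E_0$ is the cokernel of $(-y,x,0):\mathcal O\to\mathcal O^2\oplus(N\otimes\mathcal O)$. By flatness, $\mathcal E$ is the cokernel of a column
$$(-y+\varepsilon a,\ x+\varepsilon b,\ \varepsilon n).$$
The local class of $\eta$ in $\mathcal Ext^1(E_0,E_0)\cong E_0/\mathfrak mE_0$ is the image of $(a,b,n)$. So the value of $n$ at $(x_i,0)$ is a nonzero multiple of $v_i$. One entry of the column is therefore $\varepsilon$ times a unit, and the cokernel becomes free when $\varepsilon$ is inverted. Every point of the generic fibre specializes to a point of $X$, so the claim follows.

*Step 5: the vanishing.* Suppose that the generic fibre has a nonzero traceless endomorphism with values in $K+D$. After multiplication by a power of $\varepsilon$, it extends to $\mathcal E$ with nonzero reduction $\varphi$. As $\varphi$ lifts to first order, $[\varphi,\eta]=0$. By Step 2 this contradicts the assumption that $Z$ kills $K+D$.

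Spreading out the generic fibre and specializing, we get a bundle on $X$ with the required vanishing, with $c_2=c$ and with determinant in $\operatorname{Pic}^0X$. This group is divisible, so a twist makes the determinant trivial. $\square$

The following argument is standard. For its second half, compare [O] and [M, Proposition 1.5].

**Proposition 1.3.** *Let $C\in|H|$ be a smooth curve of genus at least $2$, and let $F$ be a bundle of rank $r$ with $H^0(\operatorname{ad}F\,(K+C))=0$. Then $M_X(r,\det F,c_2)$ has a good component for every $c_2\ge c_2(F)$.*

*Proof.* By duality $H^2(\operatorname{ad}F)=H^2(\operatorname{ad}F(-C))=0$. So the space of deformations of $F$ with fixed determinant is smooth, and it maps submersively to that of $F|_C$. Stable bundles are dense in the latter space, since the genus is at least $2$. Hence $F$ deforms to a good bundle $E$ whose restriction to $C$ is stable, and such an $E$ is slope-stable.

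To raise $c_2$ by one, let $E_0$ be the kernel of a surjection $\alpha:E\to\mathbf C_x$, and take $v\neq0$ in $\ker\alpha_x\otimes K_x^*$. The space $\operatorname{Hom}(E_0,E\otimes K)=H^0(\mathcal End\,E\otimes K)$ consists of scalars. So Step 1 above, with $E$ in place of $V\otimes\mathcal O$, gives a class $\eta$ with $\eta\partial=v$. Also $\operatorname{Ext}^2(E_0,E_0)_0=0$, so $\eta$ is tangent to a deformation. Its generic fibre is locally free by Step 4, and is stable and good because $E_0$ is. We specialize and correct the determinant as before. $\square$

**Corollary 1.4.** *Let $C\in|H|$ be a smooth curve of genus at least $2$, and let $Z\subset\Sigma_K$ be a balanced configuration of $c$ points.*

*a) If $Z$ kills $K+C$, then $M_X(r,\mathcal O_X,c_2)$ has a good component for every $c_2\ge c$.*

*b) Let $A$ be a smooth ample curve of genus $\gamma$, and suppose that $Z$ kills $K+C+A$. If $\Lambda\in\mathbf ZA+r\operatorname{Pic}X$, then $M_X(r,\Lambda,c_2)$ has a good component whenever $\Delta\ge2rc+r^2\gamma/2$.*

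*Proof.* Part a) follows from the two propositions.

For b), twisting does not change $\Delta$, so we may take $\Lambda=-bA$ with $0\le b<r$. By a) we may assume $b>0$. Let $E$ be the bundle given by Proposition 1.2 for $D=C+A$.

By a theorem of Mukai and Sakai [MS], a bundle on a curve of genus $\gamma$ has, in each intermediate rank, a subbundle $S$ whose quotient $Q$ satisfies $\mu(Q)-\mu(S)\le\gamma$. So $E|_A$ has a quotient bundle $Q$ of rank $b$ with $r\deg Q\le b(r-b)\gamma$. The kernel $F$ of $E\to Q$ is a bundle with determinant $-bA$, and
$$\Delta(F)=2rc+2r\deg Q-b(r-b)A^2\le2rc+r^2\gamma/2 .$$
The inclusions $E(-A)\subset F\subset E$ give $\operatorname{ad}F\subset\operatorname{ad}E\,(A)$. Hence Proposition 1.3 applies to $F$. $\square$

**Lemma 1.5.** *Let $Z\subset\Sigma_K$ be a balanced configuration of $c$ points and let $D$ be effective. Suppose that the elements of $\mathfrak g\otimes H^0(K+D)$ singular at all points of $Z$ form a space of dimension at most $h$. Then some balanced configuration of $c+2h$ points kills $K+D$.*

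*Proof.* A nonzero traceless $\varphi$ does not preserve a general hyperplane $\ker\alpha$ at a general point $y$. So there is a list of $h$ pairs $(y,\alpha_y)$ such that no nonzero $\varphi$ singular on $Z$ preserves every $\ker\alpha_y$ at $y$. Choose two such lists, with all points distinct and outside $Z$.

For $Z'$ near $Z$ and $v_y\in\ker\alpha_y\otimes K_y^*$, consider the linear form
$$\varphi\mapsto\sigma_{Z'}(\varphi)+\sum_y\alpha_y(\varphi(y)v_y)$$
on $\mathfrak g\otimes H^0(K)$. As a function of $(Z',(v_y))$ it vanishes at $(Z,0)$. It is a submersion there, even when the vectors of either one of the two lists are held equal to zero. Its zero locus is thus smooth at $(Z,0)$, and projects submersively to the vectors of each list. It therefore has points arbitrarily near $(Z,0)$ with all $v_y\ne0$. These are balanced configurations, and they kill $K+D$ by semicontinuity. $\square$

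### *Sums of general subspaces (after Ådlandsvik, Nenashev and Blomenhofer–Casarotti)*

Let $R$ be a finite-dimensional representation of a group $G$, and let $P$ be an irreducible $G$-variety. Let $U_p\subset R^*$, for $p\in P$, be an algebraic equivariant family of $n$-dimensional subspaces which together span $R^*$. For general $p_1,p_2,\dots$ put
$$\Theta_k=U_{p_1}+\dots+U_{p_k},\qquad b_k=\dim\Theta_k-\dim\Theta_{k-1}.$$
Then $n=b_1\ge b_2\ge\cdots$. Let $\nu$ be the least integer with $\Theta_\nu=R^*$. It is the number of nonzero $b_k$, and $\sum b_k=\dim R$.

The next lemma is the stationarity lemma of [BC], which goes back to [Ad] and [N]. We recall the proof, because we also need it for reducible $R$.

**Lemma 1.6.** *If $b_k=b_{k+1}$, there is a $G$-stable subspace $R'\subset R$, containing $\Theta_{k-1}^\perp$, on which a general $U_p$ imposes exactly $b_k$ conditions. In particular, if $R$ is irreducible, then*
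$$\nu\le\frac{\dim R}{n}+\frac{n-1}2 .$$

*Proof.* The hypothesis means that $\Theta_{k-1}\cap U_p=\Theta_k\cap U_p$ for general $(p_1,\dots,p_k,p)$. The left side does not depend on $p_k$, and the right side is symmetric in the $p_i$. So this subspace depends on $p$ alone.

It is therefore contained in the intersection $\Theta$ of all the spaces $\Theta_{k-1}$ of maximal dimension. This intersection is $G$-stable, and $\Theta\cap U_p=\Theta_{k-1}\cap U_p$. Take $R'=\Theta^\perp$.

If $R$ is irreducible, no value strictly between $0$ and $n$ occurs twice among the $b_k$. Hence $\nu n-\dim R=\sum_{k\le\nu}(n-b_k)\le n(n-1)/2$. $\square$

## 2. Construction of bundles via lines of $\mathbf P^3$

By a *datum* we mean a basis of $V$ together with homogeneous coordinates $z_0,\dots,z_3$ on $\mathbf P^3$. To a datum we attach the line $\ell=\{z_2=z_3=0\}$ and the matrices of linear forms
$$\alpha=(z_0,z_1,0,\dots,0),\qquad v={}^t(-z_1,z_0,0,\dots,0).$$
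They vanish nowhere on $\ell$, and $\alpha v=0$ identically. This choice is suggested by the description of the sheaves $\ker(\alpha:V\otimes\mathcal O_{\mathbf P^3}\to\mathcal O_\ell(1))$ as limits of instanton bundles, for which see [JMT].

Write a matrix $\varphi$ in blocks $\varphi_{ij}$ according to $r=2+(r-2)$, and let $\psi$ be the traceless part of $\varphi_{11}$. When multiplying blocks we keep only the first two entries of $\alpha$ and $v$. Note that $\alpha\varphi v=\alpha\psi v$. Consider the conditions
$$\alpha\varphi_{12},\quad \varphi_{21}v,\quad \psi v\quad\text{vanish on }\ell,\tag{$*$}$$
$$\alpha\varphi v\quad\text{vanishes to order two along }\ell.\tag{$**$}$$

**Lemma 2.1.** *Let $t\ge1$. There is an integer*
$$\nu\le\frac{(r^2-1)(t+1)(t+3)}{12r}+r(t+2)$$
*such that no nonzero $\varphi\in\mathfrak g\otimes H^0(\mathcal O_{\mathbf P^3}(t))$ satisfies $(*)$ and $(**)$ for $\nu$ general data.*

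*Proof.* For one datum, the solutions form the kernel of the map
$$\varphi\mapsto\big(\alpha\varphi_{12},\ \varphi_{21}v,\ \psi v,\ \alpha(\partial_2\psi)v,\ \alpha(\partial_3\psi)v\big)\big|_\ell\ \in H^0(\mathcal O_\ell(t+1))^{2r},$$
where $\partial_j=\partial/\partial z_j$. We claim that this map is onto.

The restrictions to $\ell$ of $\varphi_{12}$, $\varphi_{21}$, $\psi$, $\partial_2\psi$ and $\partial_3\psi$ can be prescribed independently, so we may treat the five components separately. The first two are clearly onto. For $\psi=\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ we have
$$\psi v={}^t(bz_0-az_1,\ -az_0-cz_1),\qquad \alpha\psi v=bz_0^2-2az_0z_1-cz_1^2 .$$
The second formula shows that the last two components are onto. For the third, first choose the values of $a$ at $(1,0)$ and $(0,1)$, which are independent since $t\ge1$, and then solve for $b$ and $c$.

One datum thus imposes $n=2r(t+2)$ conditions. The space $\mathfrak g\otimes H^0(\mathcal O(t))$ has dimension $(r^2-1)\binom{t+3}3$, and it is irreducible under $GL(V)\times GL_4$. Lemma 1.6 gives the bound. $\square$

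Now let $Y$ be a smooth projective threefold and $H$ a very ample divisor on it. Fix a finite morphism $\pi:Y\to\mathbf P^3$ with $\pi^*\mathcal O(1)=H$, and let $X\in|\delta H|$ be smooth. The main case is $Y=\mathbf P^3$ and $\pi=\mathrm{id}$.

For a general datum the curve $B=\pi^{-1}(\ell)$ is smooth, and it meets $X$ transversally in a set $\Gamma$ of $\delta H^3$ points. Conditions $(*)$ and $(**)$ make sense on $Y$, with $B$ in place of $\ell$.

**Lemma 2.2.** *For a general datum, the following hold.*

*a) There is a balanced configuration $Z_\Gamma\subset\Sigma_K$ supported on $\Gamma$, whose weight at each $y\in\Gamma$ is a nonzero multiple of $v(y)\otimes\alpha(y)$.*

*b) Let $D$ be a divisor on $Y$, and put $L=K_Y+\delta H+D$ and $h=h^0(B,K_Y+D+H)$. Among the $\varphi\in\mathfrak g\otimes H^0(Y,L)$ whose restriction to $X$ is singular on $Z_\Gamma$, those satisfying $(*)$ and $(**)$ form a subspace of codimension at most $2rh$.*

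*Proof.* a) The set $\Gamma$ is the transverse intersection of the curves $z_2=0$ and $z_3=0$ on $X$. For $\omega\in H^0(X,K+2H)$ the residue theorem gives
$$\sum_{y\in\Gamma}\operatorname{Res}_y\frac{\omega}{z_2z_3}=0,$$
and each residue is a nonzero linear form in $\omega(y)$. Apply this to $\omega=\alpha\varphi v$ with $\varphi\in\mathfrak g\otimes H^0(K)$.

b) Let $\varphi|_X$ be singular on $Z_\Gamma$ and let $y\in\Gamma$. At $y$ we have $\varphi v=\lambda v$ and $\alpha\varphi=\lambda\alpha$. Therefore $\alpha\varphi_{12}$ and $\varphi_{21}v$ vanish at $y$. Moreover $\varphi_{11}(y)$ acts by $\lambda$ both on the line spanned by $v$ and on the quotient by that line. So $\psi=\varphi_{11}-\lambda$ at $y$, and $\psi v$ vanishes at $y$.

The $2r-2$ entries occurring in $(*)$ thus restrict to sections of $(L+H)|_B$ which vanish on $\Gamma$. Since $\Gamma$ is cut out on $B$ by a section of $\delta H$, each entry lies in a space of dimension $h$. So $(*)$ holds on a subspace of codimension at most $(2r-2)h$.

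On this subspace $f=\alpha\varphi v$ vanishes on $B$. At $y\in\Gamma$, in local trivializations,
$$df=\alpha(d\varphi)v+\lambda\,d(\alpha v)=\alpha(d\varphi)v .$$
This is zero on $T_yX$ by hypothesis, and it is zero on $T_yB$. Hence it is zero. The class of $f$ in
$$\mathcal I_B/\mathcal I_B^2\otimes(L+2H)=(L+H)|_B^{\oplus2}$$
therefore vanishes on $\Gamma$. So $(**)$ imposes at most $2h$ further conditions. $\square$

**Theorem 2.3.** *Let $X\subset\mathbf P^3$ be any smooth surface of degree $\delta\ge4$, and let $r\ge2$.*

*a) The space $M_X(r,\mathcal O_X,c_2)$ has a good component for every*
$$c_2\ge\frac{r^2-1}{12r}(\delta^3-\delta)+r\delta^2 .$$

*b) For every $a\in\mathbf Z$, the space $M_X(r,\mathcal O_X(a),c_2)$ has a good component whenever $\dim\exp\ge4r^2\delta^2$.*

*Proof.* Take $t=\delta-2$ and $\nu$ general data as in Lemma 2.1. Their lines are disjoint, so the union $Z$ of the $Z_\Gamma$ is a balanced configuration of
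$$c=\nu\delta\le\frac{r^2-1}{12r}(\delta^3-\delta)+r\delta^2$$
points.

Apply Lemma 2.2 with $D=2H$. Then $L=\mathcal O(\delta-2)$ and $h=h^0(\mathcal O_\ell(-1))=0$. We also have $H^0(X,K+2H)=H^0(\mathbf P^3,L)$. So an element of $\mathfrak g\otimes H^0(X,K+2H)$ singular on $Z$ satisfies $(*)$ and $(**)$ for all $\nu$ data, and is zero. Thus $Z$ kills $K+2H$, and a) follows from Corollary 1.4 a).

For b), apply Corollary 1.4 b) with $A$ a plane section, whose genus $\gamma$ is at most $\delta^2/2$. Since $\chi=(\delta^3-6\delta^2+11\delta)/6$, we get
$$2rc+\frac{r^2\gamma}2-(r^2-1)\chi\le(r^2-1)(\delta^2-2\delta)+2r^2\delta^2+\frac{r^2\delta^2}4\le4r^2\delta^2 .\qquad\square$$

In rank two, a) reads $c_2\ge(\delta^3-\delta)/8+2\delta^2$, while no good component exists for $c_2<(\delta^3-6\delta^2+11\delta)/8$.

**Theorem 2.4.** *Let $Y$ be a smooth projective threefold, $H$ a very ample divisor, $\Lambda\in\operatorname{Pic}Y$ and $r\ge2$. There is a constant $\beta$ with the following property. For every $\delta\ge4$ and every smooth $X\in|\delta H|$, the space $M_X(r,\Lambda|_X,c_2)$ has a good component whenever $\dim\exp\ge\beta\delta^2$.*

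*Proof.* Choose $q$ such that $A=\Lambda+rqH$ is very ample, and put $D=H+A$. Fix an injection
$$\pi_*\mathcal O_Y(K_Y+D)\hookrightarrow\mathcal O_{\mathbf P^3}(a)^{\oplus m},\qquad a\ge0 .$$
None of these choices depends on $\delta$ or on $X$. Take $t=\delta+a$ and $\nu$ general data as in Lemma 2.1, so that $\nu\le(r^2-1)\delta^2/(12r)+O(\delta)$. Let $Z$ be the union of the $Z_\Gamma$.

The injection sends $\varphi\in\mathfrak g\otimes H^0(Y,L)$ to $m$ elements of $\mathfrak g\otimes H^0(\mathcal O_{\mathbf P^3}(t))$. It is $\mathcal O_{\mathbf P^3}$-linear, and $\mathcal I_B=\mathcal I_\ell\mathcal O_Y$. So if $\varphi$ satisfies $(*)$ and $(**)$ for all $\nu$ data, then so do these $m$ elements, and $\varphi=0$.

By Kodaira vanishing $H^1(K_Y+D)=0$, so $H^0(Y,L)$ maps onto $H^0(X,K+D)$. Lemma 2.2 now shows that the elements of $\mathfrak g\otimes H^0(X,K+D)$ singular on $Z$ form a space of dimension at most $2rh\nu=O(\delta^2)$. By Lemma 1.5, $K+D$ is killed by a balanced configuration of
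$$c=\nu\delta H^3+4rh\nu\le\frac{r^2-1}{12r}\,\delta^3H^3+O(\delta^2)$$
points.

We have $\chi=\delta^3H^3/6+O(\delta^2)$, and a smooth curve of class $A|_X$ has genus $O(\delta^2)$. A smooth curve of class $H|_X$ has genus at least $2$, by adjunction, since $\delta\ge4$ and $(K_Y+2H)H^2\ge-2$. Corollary 1.4 b) concludes. $\square$

## 3. Construction of bundles via a curve on the surface

In this section $X$ is arbitrary and $C\subset X$ is a smooth irreducible curve.

Let $W$ be a space of sections of a line bundle on $C$. Definition 1.1 makes sense on $C$, with the third condition read in $\mathcal O_{C,x}$. Let $\nu(W)$ be the least number of general weighted points of $C$ at which no nonzero element of $\mathfrak g\otimes W$ is singular. In particular $\nu(0)=0$.

**Lemma 3.1.** *We have $\displaystyle\nu(W)\le\frac{r^2-1}{2r-1}\dim W+r$.*

*Proof.* Apply Lemma 1.6 with $R=\mathfrak g\otimes W$ and $G=SL(V)$. The $G$-stable subspaces are the spaces $\mathfrak g\otimes W'$ with $W'\subset W$. On such a subspace a general weighted point imposes $2r-2$ conditions if $\dim W'=1$. It imposes $2r-1$ conditions if $\dim W'\ge2$, because $W'$ then generates the $1$-jets at a general point.

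So each of the values $1,\dots,2r-3$ occurs at most once among the $b_k$. If the value $2r-2$ is repeated, with first occurrence at $k$, then $\dim\Theta_{k-1}^\perp\le r^2-1$. This value therefore occurs at most $(r+1)/2$ times. Hence
$$(2r-1)\nu-(r^2-1)\dim W=\sum_{k\le\nu}(2r-1-b_k)\le\frac{r+1}2+\big(2+3+\dots+(2r-2)\big)\le r(2r-1).\qquad\square$$

Put $L_j=K+jC$, and let $W_j$ be the image of $H^0(X,L_j)$ in $H^0(C,L_j|_C)$. If $s$ is an equation of $C$, we have the exact sequence
$$0\to H^0(L_{j-1})\xrightarrow{\ s\ }H^0(L_j)\to W_j\to0 .$$
Away from $C$ we use $s$ to identify all the $L_j$, and hence all the $\Sigma_{L_j}$.

**Proposition 3.2.** *Let $(k_j)_{j\in\mathbf Z}$ be a nondecreasing sequence of integers, zero for $j\ll0$, with $k_j\ge\nu(W_j)$. For every $j$ there is a balanced configuration $Z_j\subset\Sigma_{L_j}$ of $\sum_{i\le j+1}k_i$ points, supported off $C$, which kills $L_{j+1}$.*

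*Proof.* For $j\ll0$ take $Z_j$ empty. Suppose that $Z_j$ has been constructed. We add $k=k_{j+2}$ points.

Let $\Omega$ be the variety of configurations of $k$ points of $\Sigma_{L_{j+1}}$, supported on $C$, on which no nonzero element of $\mathfrak g\otimes W_{j+1}$ or of $\mathfrak g\otimes W_{j+2}$ is singular. It is nonempty, since $k$ is at least $\nu(W_{j+1})$ and at least $\nu(W_{j+2})$. By Terracini's lemma on $C$, the sum map
$$\sigma:\Omega\to(\mathfrak g\otimes W_{j+1})^*$$
is a submersion. So its image is a dense Zariski open set.

Now regard $Z_j$ as a configuration in $\Sigma_{L_{j+1}}$. As it is balanced for $L_j$, its sum lies in the subspace
$$(\mathfrak g\otimes W_{j+1})^*\subset(\mathfrak g\otimes H^0(L_{j+1}))^* .$$
As it kills $L_{j+1}$, the sums of the nearby configurations fill a neighbourhood of $\sigma_{Z_j}$ in the larger space, for the classical topology. This neighbourhood meets $-\sigma(\Omega)$. So there are $Z'$ near $Z_j$ and $Z''\in\Omega$ with
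$$\sigma_{Z'}+\sigma_{Z''}=0 .$$
We may assume that $Z'$ is supported off $C$ and still kills $L_{j+1}$.

The balanced configuration $Z'\cup Z''$ kills $L_{j+2}$. Indeed, let $\varphi\in\mathfrak g\otimes H^0(L_{j+2})$ be singular on it. Then $\varphi|_C=0$ by the definition of $\Omega$. So $\varphi=s\varphi'$ with $\varphi'\in\mathfrak g\otimes H^0(L_{j+1})$ singular on $Z'$, and $\varphi'=0$.

Finally, move the points of $Z''$ slightly off $C$. The sum map is a submersion in the variables of $Z'$ alone, so a small change of $Z'$ restores the balance. Killing is an open condition, and we obtain $Z_{j+1}$. $\square$

For $j\ge0$ the configuration $Z_j$ is also balanced as a configuration in $\Sigma_K$. So Corollary 1.4 applies to $Z_0$ and $Z_1$.

**Theorem 3.3.** *Let $X$ be any smooth projective surface, polarized by a smooth ample curve $C$ of genus $g\ge2$ with $h^0(\mathcal O_X(C))\ge2$. Let $r\ge2$.*

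*a) The space $M_X(r,\mathcal O_X,c_2)$ has a good component for every*
$$c_2\ge\frac{r^2-1}{2r-1}\,(\chi+g-1)+r\Big(1+\frac{2g-2}{C^2}\Big).$$

*b) Suppose $K\cdot C\ge0$. For every $a\in\mathbf Z$, the space $M_X(r,\mathcal O_X(aC),c_2)$ has a good component whenever*
$$\Delta\ge\frac{2r}{2r-1}\,(r^2-1)\chi+10r^2g .$$

*Proof.* Multiplication by a section of $\mathcal O_X(C)$ which is not identically zero on $C$ embeds $W_j$ in $W_{j+1}$. So $w_j=\dim W_j$ is nondecreasing. By Lemma 3.1 we may take $k_j=0$ when $w_j=0$, and otherwise
$$k_j=\Big\lfloor\frac{r^2-1}{2r-1}\,w_j\Big\rfloor+r .$$
If $w_j>0$, then $L_j\cdot C=2g-2+(j-1)C^2\ge0$. So for $m\ge1$ at most $m+(2g-2)/C^2$ indices $j\le m$ have $w_j>0$. As $\sum_{j\le m}w_j=h^0(L_m)$, we get
$$\sum_{j\le m}k_j\le\frac{r^2-1}{2r-1}\,h^0(K+mC)+r\Big(m+\frac{2g-2}{C^2}\Big).$$

By Kodaira vanishing $h^0(K+C)=\chi+g-1$. Corollary 1.4 a), applied to $Z_0$, gives a).

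If $K\cdot C\ge0$, then $h^0(K+2C)=\chi+2g-2+C^2\le\chi+4g$. So $Z_1$ has
$$c\le\frac{r^2-1}{2r-1}(\chi+4g)+2rg$$
points. Apply Corollary 1.4 b) with $A=C$. Since $2r/(2r-1)\le4/3$ and $\frac{16}3+4+\frac12<10$, this gives b). $\square$

For example, suppose that $K$ is numerically equivalent to $kC$ with $k\geq1$. The Miyaoka–Yau inequality gives $\chi\ge k^2C^2/9$, so $g/\chi=O(1/k)$. On every smooth complete intersection surface with large $k$, the theorem therefore locates the first good component up to a factor $2r/(2r-1)+O(1/k)$.

**Corollary 3.4.** *Let $X$ be the double cover of $\mathbf P^2$ branched along a smooth curve of degree $2m$, with $m\ge3$ odd, polarized by the pull-back of a line. Then $M_X(2,\mathcal O_X,c_2)$ has a good component if and only if*
$$c_2\ge\frac{m^2-1}2 .$$

*Proof.* Let $C$ be the inverse image of a general line. It has genus $m-1$, and
$$K=(m-3)C,\qquad C^2=2,\qquad \chi=1+\binom{m-1}2 .$$

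Necessity is the inequality $c_2\ge2\chi-K^2/4$ of [NT], of which we give a direct proof. Write $K=2\theta$, and let $E$ have rank two and trivial determinant. Then
$$\chi(E(\theta))=2\chi-\frac{K^2}4-c_2=\frac{m^2-1}2-c_2,$$
and $h^2(E(\theta))=h^0(E(\theta))$ by duality. If $c_2<(m^2-1)/2$, the bundle $E(\theta)$ therefore has a nonzero section. Its square is a nonzero section of $\operatorname{Sym}^2E\otimes K=\operatorname{ad}E\otimes K$, so $E$ is not good.

For sufficiency, note that for $j\le1$ all sections of $L_j$ come from $\mathbf P^2$. The nonzero $W_j$ with $j\le1$ are thus the spaces of binary forms of dimensions $w=1,\dots,m-1$. For $r=2$, an element of $\mathfrak g\otimes W_j$ is a form of bidegree $(w-1,2)$ on $\mathbf P^1\times\mathbf P(V)$. Being singular at a general weighted point means having a double point at a general point.

By [CGG, Theorem 2.1], general double points impose the expected number of conditions on forms of positive bidegree on $\mathbf P^1\times\mathbf P^1$, except for $2d+1$ points in bidegree $(2d,2)$ or $(2,2d)$. Together with the obvious case $w=1$, this gives $\nu(W_j)=2\lceil w/2\rceil$. Take these values for the $k_j$ with $j\le1$. Then $Z_0$ has
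$$\sum_{w=1}^{m-1}2\lceil w/2\rceil=\frac{m^2-1}2$$
points, and Corollary 1.4 a) concludes. $\square$

Here $(m^2-1)/2\sim\chi$, whereas the expected dimension vanishes at $c_2=3\chi/4$. So the coefficient of $\chi$ in Theorem 3.3 is optimal in rank two, and the conclusion of Theorem 2.3 does not extend to all surfaces.

## 4. Components of different dimensions

Let $X\subset\mathbf P^3$ be a smooth surface of degree $\delta$ with $\operatorname{Pic}X=\mathbf Z\cdot\mathcal O_X(1)$. We use the classical elementary transformations of the trivial bundle (compare [HL, §5.2]) to produce a family of excess dimension.

**Proposition 4.1.** *Suppose that $\delta\ge2r$ and that*
$$4r^2\delta^2\le\dim\exp\le(r^2-1)\chi-2r^2\delta^2 .$$
*Then $M_X(r,\Lambda,c_2)$ has a component of dimension greater than $\dim\exp$.*

*Proof.* After a twist, $\Lambda=\mathcal O_X(-n)$ with $1\le n\le r$. Let $A\in|\mathcal O_X(n)|$ be a smooth curve and let $Q$ be a line bundle of degree $c_2$ on $A$. The genus $\gamma$ of $A$ satisfies $\gamma-1\le r\delta(\delta-2)$, and
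$$c_2\ge\frac{\Delta}{2r}\ge2r\delta^2+\frac{3r\chi}8 .$$
In particular $c_2\ge2\gamma$ and $c_2>A^2$. Put $m=h^0(\mathcal O_X(n-1))$. Since $n\le\delta/2$, we have $m\le\delta(\delta+2)(\delta+4)/48$, and so
$$h^0(Q)=c_2+1-\gamma\ge r\delta^2+\frac{3r\chi}8\ge rm .$$

Let $s_1,\dots,s_r$ be general sections of $Q$. They generate $Q$, and the kernel $E$ of $\mathcal O_X^r\to Q$ is a bundle with determinant $\Lambda$ and second Chern class $c_2$.

We claim that $H^0(E(n-1))=0$. Fix $s_1,\dots,s_{i-1}$, and consider the sections $s_i$ for which there is a relation $\sum_{j\le i}f_js_j=0$ with $f_j\in H^0(\mathcal O_X(n-1))$ and $f_i\ne0$. The form $f_i$ is not identically zero on $A$, so for fixed $f_i$ these sections form a space of dimension at most $(r-1)m$. Letting $f_i$ vary, they form a set of dimension at most $rm-1<h^0(Q)$. A general $s_i$ avoids this set, which proves the claim.

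It follows that $E$ is stable. Otherwise it has a locally free subsheaf $S$ of rank $\rho$ with $0<\rho<r$ and $\det S=\mathcal O(-j)$, where $j\le n\rho/r<n$. The contraction $\bigwedge^{\rho-1}(\mathcal O^r)^*\otimes\det S\to S$ is nonzero. So $S(j)$ has a nonzero section, and hence so has $E(n-1)$.

Since $c_2>A^2$, the dual sequence
$$0\to\mathcal O_X^r\to E^*\to Q^{-1}(A)\to0$$
gives $h^0(E^*)=r$. So $E$ determines its embedding in $\mathcal O_X^r$ up to $GL_r$, and thereby the subspace $\langle s_1,\dots,s_r\rangle\subset H^0(Q)$. Our bundles therefore form a family of dimension
$$r(c_2+1-\gamma-r)>\frac\Delta2-r^2\delta^2\ge\Delta-(r^2-1)\chi .$$
The last inequality is the assumed upper bound on $\dim\exp$. $\square$

**Corollary 4.2.** *Let $\delta\ge\max(2r,54)$. For every determinant $\Lambda$ and every $c_2$ in the nonempty range*
$$4r^2\delta^2\le\dim\exp\le(r^2-1)\chi-2r^2\delta^2,$$
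*the space $M_X(r,\Lambda,c_2)$ has a good component and another component of larger dimension.*

*Proof.* Combine Theorem 2.3 and Proposition 4.1. For $\delta\ge54$ we have $\chi\ge8\delta^2+2$. The interval then has length at least $2r$, so it contains a value of $\dim\exp$. $\square$

**Remark 4.3.** In rank two with trivial determinant, O'Grady's construction gives a component of excess dimension for
$$\tfrac16(\delta^3-7\delta)<c_2<\tfrac13(\delta^3-9\delta^2+26\delta-3)$$
(see [O] and [M, Proposition 1.9]). Together with Theorem 2.3 and Corollary 4.2, this shows that, for large $\delta$, the moduli space is reducible for all $c_2$ from $\delta^3/8+O(\delta^2)$ to $\delta^3/3-O(\delta^2)$. The range found in [M] begins near $\delta^3/4$.
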